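\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{define}{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of stability for FitzHugh-Nagumo traveling waves]{A Short Proof of the Existence and Stability of Fast Traveling Waves in a Doubly-Diffusive FitzHugh-Nagumo System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornwell and Jones proved that the FitzHugh-Nagumo system with equal diffusion rates has stable fast pulses, by combining geometric singular perturbation theory with a calculation of the Maslov index. We give an elementary proof of their theorem. In an exponentially weighted space, stability reduces to the nonnegativity of one scalar quadratic form. We establish this with an explicit positive function, obtained by reversing the sign of the derivative of the pulse behind the first fast jump and adding a small constant. The argument applies to every family of pulses that converges to the singular orbit. We also construct the pulses directly, by a contraction in $H^1$. No invariant manifolds, Evans function, or index theory are needed.
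\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Traveling pulses of activator-inhibitor systems model signals in excitable media, with the nerve impulse as the standard example. A pulse can carry a signal only if it survives perturbation, so an existence theorem calls for a stability theorem. For a scalar equation, stability comes from positivity: if the derivative of the wave has one sign, then it is the ground state of the linearization. The derivative of a pulse changes sign, and for systems one usually turns to the Evans function or the Maslov index. In this paper we show that the scalar argument can be repaired for the fast pulses of a FitzHugh-Nagumo system.

We consider
\begin{equation}\label{pde}
\begin{aligned}
u_t&=u_{xx}+f(u)-v,\\
v_t&=v_{xx}+\eps(u-\gamma v),
\end{aligned}
\end{equation}
where $f(u)=u(1-u)(u-a)$, $0<a<1/2$, and $\eps>0$ is small. Put $u^*=\frac23(1+a)$ and $v^*=f(u^*)>0$. We assume that
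\begin{equation}\label{gamma}
\gamma>0\qquad\text{and}\qquad u^*-\gamma v^*>0.
\end{equation}
This holds whenever $\gamma>0$ and the origin is the only constant steady state, which is the hypothesis of \cite{CJ18}. Indeed, $u-\gamma f(u)$ is then positive for all $u>0$.

Let $z=x-ct$ and $D=\p_z^2+c\p_z$. A \emph{pulse} with speed $c$ is a nonzero solution $\vp=(u,v)$ of
\begin{equation}\label{tw}
Du+f(u)-v=0,\qquad Dv+\eps(u-\gamma v)=0,
\end{equation}
such that $\vp$ and $\vp'$ tend to $0$ as $z\to\pm\infty$. We measure perturbations in the space $BU(\bbR,\bbR^2)$ of bounded, uniformly continuous functions.

\begin{define}\label{stability defn}
A pulse $\vp$ is \textbf{asymptotically stable} if every solution $\Phi(z,t)$ of (\ref{pde}), written in the moving frame, that starts sufficiently close to $\vp$ in $BU(\bbR,\bbR^2)$ satisfies $\|\Phi(\cdot,t)-\vp(\cdot+k)\|_\infty\to0$ as $t\to\infty$, for some $k\in\bbR$.
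\end{define}

Stability is governed by the spectrum of the linearization
\begin{equation}\label{L}
L=D+\begin{pmatrix}f'(u)&-1\\ \eps&-\eps\gamma\end{pmatrix}.
\end{equation}

Cornwell and Jones \cite{CJ18} proved that (\ref{pde}) has asymptotically stable fast pulses for all small $\eps$. They construct the pulses with Fenichel theory and the Exchange Lemma. They then follow the tangent plane of the unstable manifold along the four segments and through the three corners of the singular orbit, and they find four conjugate points whose signs cancel. Two companion papers \cite{corn,CJ20} supply the theory that turns this Maslov index into a count of unstable eigenvalues. The framework was later extended to fronts \cite{Xing} and applied to a three-component system \cite{CJK}. We know of no other proof of the stability theorem.

Our proof runs as follows. The operator $D$ is self-adjoint in $L^2(e^{cz}dz)$. Eliminating the inhibitor there leaves a scalar quadratic form $Q$ whose kernel contains $u'$. Stability follows once $Q$ is positive on the hyperplane $p(0)=0$, where $z=0$ is the location of the first fast jump. To prove this we substitute $p=wh$, with
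\[
w=\theta u'+K\eps.
\]
Here $\theta$ passes slowly from $1$ to $-1$ between the two jumps, and $K$ is a large constant. The function $w$ is positive, and it is a supersolution away from the jumps, so both slow segments and all corners contribute with the right sign. The first jump is handled by Poincar\'e's inequality. The second contributes a positive multiple of $u^*-\gamma v^*$.

Several ingredients are borrowed. Exponential weights for traveling waves go back to Sattinger \cite{Sat}. Chen and Choi \cite{CC15} eliminate the inhibitor in the weighted space to find pulses of (\ref{pde}) variationally, and $Q$ is the second variation of a functional of their type. Our reduction to $Q$ is a variant of the argument by which Chen and Hu \cite{CH14} and Cornwell \cite{corn} show that unstable eigenvalues are real. For standing waves, minimality of such a functional is known to give stability \cite{CH14,CS}; here no minimizing property is assumed. The substitution $p=wh$ is Jacobi's, and its use with supersolutions is the Allegretto-Piepenbrink principle \cite{All,MP}. A sign at the second jump also decides stability when $v$ does not diffuse, as Jones \cite{Jones84} and Yanagida \cite{Yan85} showed (see also \cite{CdRS}). Our construction pins the solution at the jumps and matches afterwards, in the manner of Fife \cite{Fife}, and Faye and Scheel \cite{FS} used Fredholm theory in place of Fenichel theory for nonlocal equations. What we believe to be new is the function $w$ and the resulting direct proof that $Q\geq0$.

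The paper has three further sections. In \S2 we construct the pulses. In \S3 we state the stability theorem, Theorem \ref{main}, and reduce it to the positivity of $Q$, which is proved in \S4. The stability proof uses only the notation of \S2.1, and it applies to the pulses of \cite{CJ18} as well as to ours. No result of \cite{CJ18,corn,CJ20} is used.

\section{Existence of the Wave}

We write down an approximate pulse with two parameters, correct it away from two points, and choose the parameters so that the equation holds at those points too. Throughout the paper $\eps$ is sufficiently small, and $C$ denotes positive constants independent of $\eps$.

\subsection{The Singular Solution}
Let
\[
\phi(z)=\frac1{1+e^{-z/\sqrt2}},\qquad c^*=\sqrt2\left(a-\tfrac12\right),\qquad D_*=\p_z^2+c^*\p_z.
\]
Then $-1/\sqrt2<c^*<0$, and the Nagumo front $\phi$ (see \cite{McKean}) satisfies
\begin{equation}\label{nagumo}
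\phi'=\phi(1-\phi)/\sqrt2,\qquad D_*\phi+f(\phi)=0.
\end{equation}
The cubic obeys
\begin{equation}\label{cubic}
f(u^*-u)=v^*-f(u),\qquad f'(u)=-a+3u(u^*-u).
\end{equation}
Thus $(\phi,0)$ and $(u^*-\phi,v^*)$ both solve the first equation of (\ref{tw}) with $c=c^*$. We call them the \emph{front} and the \emph{back}. Note that $f'(u^*-\phi)=f'(\phi)$.

For $v$ near $[0,v^*]$, let $u_-(v)<u_+(v)$ be the outer roots of $f(u)=v$. They are smooth and decreasing, with
\[
u_-(0)=0,\quad u_+(0)=1,\quad u_-(v^*)=u^*-1,\quad u_+(v^*)=u^*.
\]
The singular orbit consists of the front, the branch $u=u_+(v)$ from $v=0$ to $v=v^*$, the back, and the branch $u=u_-(v)$ from $v=v^*$ to $v=0$. By (\ref{cubic}), $f'(u)\leq-a$ on both slow segments.

We will also use $\psi=e^{c^*z}\phi'$. This function is positive, decays exponentially at both ends together with its derivatives, and solves the adjoint equation
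\begin{equation}\label{adjoint}
\psi''-c^*\psi'+f'(\phi)\psi=0.
\end{equation}

\subsection{An Approximate Pulse}
In the rest of \S2 all norms are unweighted. The second equation of (\ref{tw}) says that $v=Gu$, where $G=\eps(-D+\eps\gamma)^{-1}$ is convolution with
\[
g(z)=\frac{\eps}{\sqrt{c^2+4\eps\gamma}}\exp\left(-\tfrac12cz-\tfrac12\sqrt{c^2+4\eps\gamma}\,|z|\right).
\]
For $c$ near $c^*$ we have $\|g\|_\infty\leq C\eps$ and $\|g\|_1=1/\gamma$, so $\|g\|_2\leq C\sqrt\eps$. The symbol $\eps/(\xi^2-ic\xi+\eps\gamma)$ of $G$ has positive real part. Hence, for real $p\in L^2$,
\begin{equation}\label{G}
\|Gp\|_\infty\leq C\sqrt\eps\,\|p\|_2,\qquad \int p\,Gp\,dz\geq0.
\end{equation}
We must solve
\[
F(u):=Du+f(u)-Gu=0,\qquad u\in H^1(\bbR).
\]

The parameters are the speed $c$ and the value $b$ of the inhibitor at the back. They range over the set
\begin{equation}\label{box}
\delta:=|c-c^*|+|b-v^*|\leq\sqrt\eps,
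\end{equation}
and all estimates are uniform on this set. Let $V$ be the continuous function that vanishes for $z\leq0$ and solves
\begin{equation}\label{slow}
cV'+\eps(S-\gamma V)=0,\qquad S=\begin{cases}u_+(V),&0<z<Z,\\ u_-(V),&\text{otherwise},\end{cases}
\end{equation}
where $Z$ is the first point at which $V=b$. By (\ref{gamma}), $V$ increases to $b$ at a rate comparable to $\eps$. It then decreases exponentially to $0$. Since $V'$ is monotone on each of the three intervals,
\begin{equation}\label{V}
C^{-1}\leq\eps Z\leq C,\qquad \|V'\|_\infty\leq C\eps,\qquad \|V'\|_2\leq C\sqrt\eps,\qquad \int|V''|\leq C\eps,
\end{equation}
where $V''$ is regarded as a measure. Define $U(z)=W(z,V(z))\in H^1$, where
\[
W(z,s)=u_-(s)+\big(u_+(s)-u_-(s)\big)\Pi(z),\qquad \Pi(z)=\phi(z)\phi(Z-z).
\]
The pair $(U,V)$ is the singular orbit with its corners rounded off. With $E(z)=e^{-|z|/2}+e^{-|z-Z|/2}$, the definitions and (\ref{V}) give
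\begin{equation}\label{U}
|U-S|\leq CE,\qquad |U(z)-\phi(z)|+|U(Z+z)-u^*+\phi(z)|\leq C(\sqrt\eps+\eps|z|).
\end{equation}
In particular, there is an $R$ independent of $\eps$ such that
\begin{equation}\label{R}
f'(U)\leq-3a/4\quad\text{outside }I=[-R,R]\cup[Z-R,Z+R].
\end{equation}

\begin{lemma}\label{residual}
We have $\|GU-V\|_\infty\leq C\eps$. Moreover, $F(U)=e_1+e_2'$ with $\|e_i\|_2\leq C\sqrt\eps$ and $\|e_i\|_\infty\leq C(\delta+\eps)$.
\end{lemma}

\begin{proof}
By (\ref{slow}), $GU-V=g*(U-S+V''/\eps)$. The measure in parentheses has mass at most $C$, so $GU-V$ is $O(\eps)$ in $L^\infty$ and $O(\sqrt\eps)$ in $L^2$. Next,
\[
F(U)=\rho+(W_{zs}+cW_s)V'+(W_sV')'+(V-GU),\qquad \rho=W_{zz}+cW_z+f(W)-s,
\]
with everything evaluated at $s=V(z)$. In view of (\ref{V}), it suffices to show that $|\rho|\leq C(\delta+\eps)E$.

For $z\leq Z/2$, replacing $\Pi$ by $\phi$ changes $\rho$ by $O(e^{-(Z-z)/\sqrt2})=O(\eps E)$. After this replacement, (\ref{nagumo}) shows that $\rho$ is a cubic polynomial in $\phi$ whose coefficients are smooth in $(s,c)$. It vanishes at $\phi=0$ and $\phi=1$, and it vanishes identically when $(s,c)=(0,c^*)$. It is therefore bounded by $C(|V|+|c-c^*|)\phi(1-\phi)$, and $|V|\leq C\eps|z|$. For $z\geq Z/2$ the same argument applies with $\phi(Z-z)$, the point $(s,c)=(v^*,c^*)$, and the bound $|V-v^*|\leq\delta+C\eps|z-Z|$.
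\end{proof}

\subsection{The Pinned Problem}
Let $X=\{p\in H^1(\bbR):p(0)=p(Z)=0\}$, with dual $X^*$, and let $(\cdot,\cdot)$ denote the duality pairing.

\begin{lemma}\label{linear}
For $j=0,1$, the operator $\cL_j=D+f'(U)-jG:X\to X^*$ is invertible, and $\|\cL_j^{-1}\|\leq C$.
\end{lemma}

\begin{proof}
By (\ref{G}) and (\ref{R}),
\begin{equation}\label{garding}
-(\cL_jp,p)\geq\frac a2\|p\|_{H^1}^2-C\int_Ip^2\,dz.
\end{equation}
Thus $-\cL_j$ is a compact perturbation of a coercive operator, and it is enough to prove that $\|p\|_{H^1}\leq C\|\cL_jp\|_{X^*}$. Suppose instead that $\|p\|_{H^1}=1$ and $\|\cL_jp\|_{X^*}\to0$ along a sequence $\eps\to0$. Pass to a subsequence on which $p$ and $p(Z+\cdot)$ converge weakly in $H^1$, hence locally uniformly. By (\ref{G}) and (\ref{U}), each limit $p_*$ solves $D_*p_*+f'(\phi)p_*=0$ on both half-lines, with $p_*(0)=0$. The Wronskian $e^{c^*z}(p_*'\phi'-p_*\phi'')$ is constant on each half-line and tends to $0$ at infinity. So $p_*$ is a multiple of $\phi'$ on each half-line, and $p_*(0)=0$ forces $p_*=0$. Hence $\int_Ip^2\to0$, which contradicts (\ref{garding}).
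\end{proof}

Write $F(U+p)=F(U)+\cL_1p+N(p)$, where $N(p)=\frac12f''(U)p^2-p^3$. On the ball of radius $r\leq1$ in $X$, the map $N$ has Lipschitz constant at most $Cr$ into $L^2$. By Lemmas \ref{residual} and \ref{linear}, the map $p\mapsto-\cL_1^{-1}(F(U)+N(p))$ is therefore a contraction of a ball of radius $C\sqrt\eps$. Let $p$ be its fixed point, and set $u=U+p$ and $v=Gu$. Then $F(u)$ annihilates $X$, and by (\ref{G}) and Lemma \ref{residual},
\begin{equation}\label{pinned}
\|p\|_\infty\leq\|p\|_{H^1}\leq C\sqrt\eps,\qquad \|v-V\|_\infty\leq C\eps.
\end{equation}
For fixed $\eps$, rescaling $z$ by $Z$ turns $X$ into a fixed space on which the contraction depends continuously on $(c,b)$. Hence $u\in H^1$ depends continuously on $(c,b)$.

\subsection{Matching and Completion of the Construction}
Since $\psi(0)>0$ and $\psi(\pm Z)\to0$, the space $H^1$ is spanned by $X$, $\psi$, and $\psi(\cdot-Z)$. It remains to make $F(u)$ annihilate these two functions.

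Put $r=u-\phi$. Then $|r|\leq C(\sqrt\eps+\eps|z|)$ by (\ref{U}) and (\ref{pinned}), and
\[
F(u)=\big[D_*r+f'(\phi)r\big]+(c-c^*)(\phi'+r')-v+O(r^2).
\]
Pair this with $\psi$. The bracket drops out by (\ref{adjoint}). The term $(c-c^*)r'$ contributes $O(\eps)$ after an integration by parts. So do $r^2$ and $v$, since $|v|\leq C\eps(1+|z|)$. At the back we repeat the computation with $r=u(Z+\cdot)-u^*+\phi$ and $v(Z+z)=b+O(\eps(1+|z|))$. With $m=\int\phi'\psi>0$ and $n=\int\psi>0$, the result is
\begin{equation}\label{matching}
\begin{aligned}
(F(u),\psi)&=m(c-c^*)+O(\eps),\\
(F(u),\psi(\cdot-Z))&=-m(c-c^*)-n(b-v^*)+O(\eps).
\end{aligned}
\end{equation}

\begin{theorem}\label{existence}
For all sufficiently small $\eps>0$, there are $c=c^*+O(\eps)$ and $b=v^*+O(\eps)$ such that (\ref{pde}) has a pulse $(u,v)$ with speed $c$ and
\[
\|u-U\|_\infty+\|v-V\|_\infty=O(\eps).
\]
\end{theorem}

\begin{proof}
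The linear part of (\ref{matching}) is invertible, and the error terms are continuous in $(c,b)$. Brouwer's theorem on the set (\ref{box}) gives a point at which both pairings vanish, and there $\delta=O(\eps)$. Then $F(u)=0$, so $u,v\in H^2$ and $(u,v)$ is a pulse.

It remains to improve the bound on $\|p\|_\infty$. Since $\delta=O(\eps)$, Lemma \ref{residual}, (\ref{G}), and (\ref{pinned}) show that $\cL_0p=Gp-N(p)-F(U)$ has the form $\tilde e_1+\tilde e_2'$ with $\|\tilde e_i\|_\infty\leq C\eps$. For any $z_0\in\bbR$ and $0<\alpha<1$, let $\omega=\operatorname{sech}(\alpha(z-z_0))$. Applying Lemma \ref{linear} to $\cL_0(\omega p)=\omega\cL_0p+2\omega'p'+(D\omega)p$ gives
\[
\|\omega p\|_{H^1}\leq C_\alpha\eps+C\alpha\|\omega p\|_{H^1}.
\]
Fixing $\alpha$ small, we obtain $|p(z_0)|\leq C\eps$.
\end{proof}

Local uniqueness of the pulse will follow from its stability; see Corollary \ref{unique}.

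\section{Stability of the Wave}

We first record the little that we need to know about the pulses.

\begin{define}\label{fast}
A uniformly bounded family of pulses $\vp_\eps=(u,v)$, with speeds $c\to c^*$ as $\eps\to0$, is a \textbf{family of fast pulses} if there are numbers $Z=Z_\eps>0$ and a fixed $R>0$ such that:
\begin{enumerate}
\item $(u,v)\to(\phi,0)$ and $(u,v)(Z+\cdot)\to(u^*-\phi,v^*)$ locally uniformly as $\eps\to0$;
\item $f'(u)\leq-a/2$ outside $I_f=[-R,R]$ and $I_b=[Z-R,Z+R]$, for all small $\eps$.
\end{enumerate}
\end{define}

The pulses of Theorem \ref{existence} form such a family, by (\ref{V}), (\ref{U}), and (\ref{R}). So do any pulses with $c\to c^*$ whose orbits run once around the singular orbit at a distance tending to $0$, and in particular those of \cite{CJ18}. For these, place $z=0$ where $u=1/2$ on the front, and $z=Z$ where $u=u^*-1/2$ on the back. Then (1) is continuous dependence on initial data, and (2) holds for large $R$ because $f'\leq-a$ on the closed slow segments.

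From now on we fix a family of fast pulses, on which the constants $C$ may depend. Let $y=v'/\eps$. Integrating (\ref{tw}) from $+\infty$ gives
\begin{equation}\label{integrated}
u'(z)=\int_0^\infty e^{cs}(f(u)-v)(z+s)\,ds,\qquad y(z)=\int_0^\infty e^{cs}(u-\gamma v)(z+s)\,ds.
\end{equation}
Consequently,
\begin{equation}\label{bounds}
|u'|+|u''|\leq C,\qquad |v'|\leq C\eps,\qquad 1/Z\leq C\eps,
\end{equation}
where the last bound holds because $v(Z)-v(0)\to v^*>0$. By dominated convergence in (\ref{integrated}), we have the locally uniform limits
\begin{equation}\label{limits}
u'\to\phi',\qquad u'(Z+\cdot)\to-\phi',\qquad y(Z+\cdot)\to y_0-\eta,
\end{equation}
where
\begin{equation}\label{eta}
y_0=\frac{u^*-\gamma v^*}{|c^*|}>0,\qquad \eta(z)=\int_0^\infty e^{c^*s}\phi(z+s)\,ds.
\end{equation}

The passage from the spectrum to nonlinear stability is the standard one.

\begin{theorem}[Henry {\cite[\S5.1 and \S5.4]{Henry}}]\label{henry}
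Suppose that $0$ is an algebraically simple eigenvalue of $L$ on $BU$, and that the rest of the spectrum lies in $\{\re\lambda\leq-\beta\}$ for some $\beta>0$. Then $\vp$ is asymptotically stable, and the convergence in Definition \ref{stability defn} is exponential.
\end{theorem}

At $u=0$ the matrix in (\ref{L}) has negative trace and positive determinant, so its eigenvalues $\nu_1,\nu_2$ have negative real part. To the right of the curves $\lambda=\nu_j-\xi^2+ic\xi$, $\xi\in\bbR$, the spectrum of $L$ consists of isolated eigenvalues of finite multiplicity \cite[Chapter 5, Theorem A.2]{Henry}. Since $-L$ is sectorial, only finitely many of them satisfy $\re\lambda\geq\frac12\max_j\re\nu_j$. Thus Theorem \ref{henry} applies once we show:
\begin{itemize}
\item[(S1)] If $LP=\lambda P$ with $P\neq0$ and $\re\lambda\geq0$, then $\lambda=0$ and $P\in\bbC\vp'$.
\item[(S2)] The equation $LP=\vp'$ has no solution in the domain of $L$.
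\end{itemize}

\subsection{The Quadratic Form}
Let $\cH=L^2(\bbR,e^{cz}dz)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $\cH^k=\{p:e^{cz/2}p\in H^k\}$.

\begin{lemma}\label{decay}
Let $P$ lie in the domain of $L$. If $LP=\lambda P$ with $\re\lambda\geq0$, or if $LP=\vp'$, then both components of $P$ belong to $\cH^2$.
\end{lemma}

\begin{proof}
Write $LP=\lambda P$ as a first order system. Its coefficient matrix converges as $z\to\pm\infty$, and the eigenvalues $\mu$ of the limit satisfy $\mu^2+c\mu=\lambda-\nu_j$. The right side has positive real part, whereas $\re(\mu^2+c\mu)\leq0$ when $0\leq\re\mu\leq|c|$. So no $\mu$ lies in this strip. By the roughness of exponential dichotomies \cite[Lecture 4]{Coppel}, every bounded solution is then $O(e^{|c|z})$ as $z\to-\infty$. Thus $P$, $P'$, and $P''$ are $O(\min\{1,e^{|c|z}\})$, which proves the first claim. For the second, apply the same argument to the triangular system $LP=P_0$, $LP_0=0$, whose limit has the same eigenvalues $\mu$ as in the case $\lambda=0$.
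\end{proof}

The case $\lambda=0$ of this proof also shows that the origin is a hyperbolic equilibrium of (\ref{tw}), so pulses decay exponentially.

Multiplication by $e^{cz/2}$ carries $-D$ to $-\p_z^2+c^2/4$. Hence
\[
A=-D-f'(u)\qquad\text{and}\qquad B=-D+\eps\gamma
\]
are self-adjoint in $\cH$ with domain $\cH^2$, and $B\geq c^2/4$. Let $T=A+\eps B^{-1}$. Its quadratic form is
\begin{equation}\label{Q}
Q(p)=\|p'\|^2-\langle f'(u)p,p\rangle+\eps\langle B^{-1}p,p\rangle,\qquad p\in\cH^1.
\end{equation}
Differentiating (\ref{tw}) gives $L\vp'=0$, that is,
\begin{equation}\label{kernel}
Au'=-v',\qquad Bv'=\eps u'.
\end{equation}
By Lemma \ref{decay}, $u',v'\in\cH^2$, and so $Tu'=0$. The heart of the paper is the following statement, which is proved in \S4.

\begin{theorem}\label{positive}
For all sufficiently small $\eps$, we have $Q(p)>0$ for every nonzero $p\in\cH^1$ with $p(0)=0$.
\end{theorem}

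Granting this, we can prove the main result.

\begin{theorem}\label{main}
Assume (\ref{gamma}), and let $\vp_\eps$ be a family of fast pulses. For all sufficiently small $\eps>0$, the pulse $\vp_\eps$ is asymptotically stable in the sense of Definition \ref{stability defn}.
\end{theorem}

\begin{proof}
We have $u'(0)\neq0$ by (\ref{limits}). Since $Tu'=0$, subtracting a multiple of $u'$ from $p$ does not change $Q(p)$. Theorem \ref{positive} therefore gives $Q(p)\geq0$ on $\cH^1$, with equality only for $p\in\bbC u'$.

Let $P=(p,q)$ be as in (S1). By Lemma \ref{decay}, the equations $(A+\lambda)p+q=0$ and $(B+\lambda)q=\eps p$ hold in $\cH$. Hence $q=\eps(B+\lambda)^{-1}p$ and $p\neq0$. The resolvent identity gives $Tp=-\lambda\big(p-\eps B^{-1}(B+\lambda)^{-1}p\big)$, so that
\[
Q(p)=-\lambda\zeta,\qquad \zeta=\|p\|^2-\eps\langle B^{-1}(B+\lambda)^{-1}p,p\rangle.
\]
Both resolvents have norm at most $4/c^2$, so $\re\zeta>0$ once $16\eps<c^4$. Then
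\[
0\leq\re\lambda=-Q(p)\,\re\zeta/|\zeta|^2
\]
forces $Q(p)=0$. It follows that $\lambda=0$ and $p\in\bbC u'$, and then $P\in\bbC\vp'$. This is (S1).

If $L(p,q)=\vp'$, then $Ap+q=-u'$ and $Bq=\eps p-v'$ in $\cH$. Eliminating $q$ and using (\ref{kernel}), we find $Tp=-u'+\eps B^{-2}u'$. Pairing with $u'$ gives
\[
0=-\|u'\|^2+\eps\|B^{-1}u'\|^2\leq-(1-16\eps/c^4)\|u'\|^2,
\]
which is impossible. This is (S2).
\end{proof}

\begin{cor}\label{unique}
For each sufficiently small $\eps$, the pair $(\vp_\eps,c)$ is locally unique up to translation among solutions of (\ref{tw}).
\end{cor}

\begin{proof}
Fix the translation by prescribing $u(0)$, which is possible because $u'(0)\neq0$. The linearization of (\ref{tw}) and this condition in $(\vp,c)$ is the map $(P,\dot c)\mapsto(LP+\dot c\,\vp',p(0))$. It is invertible because $0$ is an isolated, algebraically simple eigenvalue of $L$. The inverse function theorem gives the claim.
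\end{proof}

\section{Positivity of the Quadratic Form}

We now prove Theorem \ref{positive}. Since $Q(p)=Q(\re p)+Q(\operatorname{Im}p)$, we may assume that $p$ is real.

\subsection{The Slow Segments}
Fix a smooth function $\theta_0$ that equals $1$ on $(-\infty,1/3]$ and $-1$ on $[2/3,\infty)$, and put $\theta(z)=\theta_0(z/Z)$. By (\ref{bounds}), $\theta'$ and $\theta''$ are $O(\eps)$. Together with (\ref{kernel}), this shows that
\[
A(\theta u')=-\theta v'-2\theta'u''-(D\theta)u'
\]
is bounded in absolute value by $C_0\eps$, for some $C_0>0$. Set $K=4C_0/a$ and
\[
w=\theta u'+K\eps.
\]
By (\ref{limits}), both $w$ and $w(Z+\cdot)$ converge to $\phi'>0$ locally uniformly. Below, $Aw$ denotes the differential expression applied pointwise.

\begin{lemma}\label{super}
For small $\eps$, we have $|Aw|\leq C\eps$ on $\bbR$, $Aw>0$ outside $I_f\cup I_b$, and $\inf w>0$.
\end{lemma}

\begin{proof}
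The first two claims follow from $Aw=A(\theta u')-K\eps f'(u)$ and Definition \ref{fast}(2). For the third, note that $w>0$ on $I_f\cup I_b$ and that $w\to K\eps$ at $\pm\infty$. If $w$ were not positive everywhere, it would have a nonpositive minimum outside $I_f\cup I_b$. At that point $Aw=-w''-f'(u)w\leq0$, a contradiction.
\end{proof}

Write $p=wh$. Direct differentiation gives Jacobi's identity
\[
e^{cz}\big(p'^2-f'(u)p^2\big)=e^{cz}\big(w^2h'^2+w(Aw)h^2\big)+\big(e^{cz}ww'h^2\big)'.
\]
Since $w$, $1/w$, $w'$, and $w''$ are bounded for fixed $\eps$, the last term integrates to zero when $p\in\cH^1$. Therefore
\begin{equation}\label{ground}
Q(p)=\int_\bbR e^{cz}\big(w^2h'^2+w(Aw)h^2\big)\,dz+\eps\langle B^{-1}p,p\rangle.
\end{equation}
By Lemma \ref{super}, the integrand is nonnegative outside $I_f\cup I_b$. Only the two jumps remain.

\subsection{First Fast Jump}
Suppose that Theorem \ref{positive} fails. Along some sequence $\eps\to0$ there are then real, nonzero $p\in\cH^1$ with $p(0)=0$ and $Q(p)\leq0$.

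On $I_f$, the functions $e^{cz}$ and $w$ lie between positive constants independent of $\eps$, and $|Aw|\leq C\eps$. Since $h(0)=0$, Poincar\'e's inequality gives $\int_{I_f}h^2\leq C\int_{I_f}h'^2$. So for small $\eps$ the contribution of $I_f$ to (\ref{ground}) is nonnegative, and we may discard it.

\subsection{Second Fast Jump}
Translate $z$ so that the back lies at the origin. This multiplies every term of (\ref{ground}) by the same positive constant. Now $I_b=[-R,R]$, and the complement $\Omega$ of $I_f$ eventually contains every bounded interval. After division by $\eps$, we have
\begin{equation}\label{three}
\frac1\eps\int_\Omega e^{cz}w^2h'^2\,dz+\int_\Omega e^{cz}\,w\,\frac{Aw}{\eps}\,h^2\,dz+\langle B^{-1}p,p\rangle\leq0.
\end{equation}
The third term is strictly positive, so $h$ cannot vanish identically on $I_b$. We scale $p$ so that $\max_{I_b}|h|=\max_{I_b}h=1$.

The second integrand in (\ref{three}) is now at least $-C$ on $I_b$ and is nonnegative on the rest of $\Omega$. Hence the first term is bounded. Because $w\to\phi'>0$, it follows that $\int_Jh'^2=O(\eps)$ on each bounded interval $J$. Thus
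\[
h\to1\quad\text{and}\quad p\to\phi'\qquad\text{locally uniformly}.
\]
We bound the last two terms of (\ref{three}) from below. A subscript $*$ will indicate the weight $e^{c^*z}$.

On each bounded interval we eventually have $\theta=-1$. There, by (\ref{limits}),
\[
Aw/\eps=y-Kf'(u)\to y_0-\eta-Kf'(\phi).
\]
The term containing $K$ will drop out, since $e^{c^*z}f'(\phi)\phi'=-(e^{c^*z}\phi'')'$ has integral zero. Fatou's lemma therefore gives
\begin{equation}\label{local}
\liminf_{\eps\to0}\int_\Omega e^{cz}\,w\,\frac{Aw}{\eps}\,h^2\,dz\geq y_0\int_\bbR e^{c^*z}\phi'\,dz-\langle\phi',\eta\rangle_*.
\end{equation}

For real $\chi\in C_c^\infty(\bbR)$, expanding $\langle B(B^{-1}p-\chi),B^{-1}p-\chi\rangle\geq0$ yields
\[
\langle B^{-1}p,p\rangle\geq2\langle p,\chi\rangle-\langle B\chi,\chi\rangle.
\]
As $\eps\to0$, the right side tends to $2\langle\phi',\chi\rangle_*-\|\chi'\|_*^2$. By (\ref{eta}), $\eta'+c^*\eta=-\phi$, and both $\eta$ and $\eta'$ are $O(\min\{1,e^{|c^*|z}\})$ because $|c^*|<1/\sqrt2$. Thus $\eta\in\cH^1_*$ and $-D_*\eta=\phi'$, so that $\|\eta'\|_*^2=\langle\phi',\eta\rangle_*$. Letting $\chi\to\eta$ in $\cH^1_*$, we obtain
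\begin{equation}\label{nonlocal}
\liminf_{\eps\to0}\,\langle B^{-1}p,p\rangle\geq\langle\phi',\eta\rangle_*.
\end{equation}

When (\ref{local}) and (\ref{nonlocal}) are added, the terms containing $\eta$ cancel. The first term of (\ref{three}) is nonnegative, so we conclude that
\begin{equation}\label{final}
0\geq\frac{u^*-\gamma v^*}{|c^*|}\int_\bbR e^{c^*z}\phi'\,dz.
\end{equation}
This contradicts (\ref{gamma}). Theorem \ref{positive} is proved, and with it Theorem \ref{main}.\qed

\subsection{Concluding Remarks}
The quantity $u^*-\gamma v^*$ in (\ref{final}) is the rate at which the inhibitor grows, on the slow timescale, when the pulse reaches the back. The same inequality thus carries the singular orbit to its second jump and makes the pulse stable. The corners need no separate analysis, because Lemma \ref{super} uses only the sign of $f'(u)$ there. Equality of the diffusion rates enters in \S3.1, where it makes $A$ and $B$ self-adjoint with respect to the same weight. We make no claim about unequal rates.

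\end{document}
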